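\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1in]{geometry}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}
\newenvironment{pf}[1][Proof]{\par\noindent\textbf{#1:}\ }{\hfill$\Box$\par\medskip}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\C{\mathcal{C}}
\def\F{\mathcal{F}}
\def\E{\mathcal{E}}
\def\K{\mathcal{K}}
\def\Q{\mathcal{Q}}
\def\LL{\mathcal{L}}
\def\fa{\mathfrak{a}}
\def\ii{\mathrm{i}}
\def\dd{\mathsf{d}}
\def\la{\langle}
\def\ra{\rangle}
\def\eps{\varepsilon}

\begin{document}
\allowdisplaybreaks
\title{\Large\bf Central Limit Theorems in Total Variation\\ for Supercritical Superprocesses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
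Ren, Song and Zhang proved a central limit theorem for supercritical superprocesses with symmetric motion and spatially dependent branching of finite variance. We show that, under exactly their hypotheses, the convergence holds in total variation. This is so jointly for any finite family of test functions, together with the martingales attached to all the large eigenvalues. We assume no Gaussian component in the branching mechanism and no regularity of the L\'evy kernel or of the test functions. The smoothness that is needed is derived from the possibility of extinction in finite time. The theorem becomes false if this hypothesis is removed, or if infinite families of test functions are allowed.
\end{abstract}

\section{Introduction}

The fluctuation theory of supercritical branching processes goes back to Kesten and Stigum \cite{KS} and Athreya \cite{Ath}, who treated finitely many types. Adamczak and Mi{\l}o\'s \cite{AM} and Mi{\l}o\'s \cite{Mi} studied particle systems and superprocesses with Ornstein--Uhlenbeck motion. Ren, Song and Zhang reduced the moment assumption to a second moment in \cite{RSZ1}, and treated general symmetric branching Markov processes in \cite{RSZ2}. In \cite{RSZ} they proved one central limit theorem for general superprocesses which covers the large, critical and small eigenvalues at once.

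Later work has provided functional versions \cite{RSZ3}, stable limits \cite{RSSZ} and limit theorems for occupation times \cite{Y2}. Non-local branching is treated by Yang \cite{Y} for superprocesses, and by Cloez and Zalduendo \cite{CZ} and Dean and Horton \cite{DH} for particle systems. The central limit theorems in all these papers assert weak convergence.

For sums of i.i.d.\ random variables, Prokhorov \cite{Pr} showed that the central limit theorem holds in total variation if and only if some partial sum has a non-singular law. One would therefore expect a total variation version of \cite[Theorem 1.4]{RSZ} to need a smoothness assumption on the branching mechanism. The known results on densities point the same way. For one type there is a detailed theory \cite{CLP}, but already for finitely many types the results of Friesen, Jin and R\"udiger \cite{FJR} assume that the driving L\'evy noise has a regular density. For superprocesses, the limit of the principal martingale was shown in \cite{RSZ4} to have a density, under intrinsic ultracontractivity. This gives no information at a finite time.

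We prove that no additional assumption is needed. The theorem applies even when the L\'evy process defined by the branching mechanism has a singular law at every time; see Remark \ref{r:sing}.

The main step concerns a fixed time. We show that the real part of the characteristic exponent at frequency $\theta$ reaches the order $\log|\theta|$ within a time of order $1/\log|\theta|$. Invariance under time shifts yields an inequality of Cram\'er--Rao type, which bounds this real part from below whenever the exponent decays quickly. Extinction forces such a decay. Conditioning at a frequency-dependent time shortly before the observation is an idea of Fournier and Printems \cite{FP}. We also follow the familiar scheme of upgrading weak convergence by a regularity estimate; see for example \cite{BCP}. The weak convergence itself and the moment estimates are taken from \cite{RSZ}, whose results we number as in the arXiv version.

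\subsection{Spatial process}

Our assumptions are those of \cite{RSZ}. Let $E$ be a locally compact separable metric space, with a $\sigma$-finite Borel measure $m$ of full support. We write $\|\cdot\|_q$ for the norm of $L^q=L^q(E,m)$ and $\la\cdot,\cdot\ra_m$ for the inner product of $L^2$, and we put $\LL=L^2\cap L^4$. The motion $\xi=\{\xi_t,\Pi_x\}$ is an $m$-symmetric Hunt process on $E$, possibly with finite lifetime. It has a continuous, strictly positive, symmetric transition density $p_t(x,y)$ such that
\begin{description}
\item[(a)] $\int_E p_t(x,x)\,m(dx)<\infty$ for all $t>0$;
\item[(b)] $\int_E p_{t_0}(x,x)^2\,m(dx)<\infty$ for some $t_0>0$.
\end{description}

\subsection{Superprocesses}

Let $X=\{X_t,\P_\mu\}$ be the superprocess with motion $\xi$, branching rate $\beta(x)$ and branching mechanism
$$
\psi(x,z)=-a(x)z+b(x)z^2+\int_0^\infty(e^{-zy}-1+zy)\,n(x,dy).
$$
Here $a$, $b\ge0$ and $\beta\ge0$ are bounded Borel functions, and $\sup_x\int y^2n(x,dy)<\infty$. The states of $X$ are finite measures on $E$, and $(\F_t)$ is its filtration. We write $\la f,\mu\ra=\int f\,d\mu$, and $\|\nu\|$ denotes the total variation norm of a signed measure $\nu$. Put
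$$
\alpha=\beta a,\qquad A(x)=\beta(x)\Big(2b(x)+\int y^2n(x,dy)\Big),\qquad M=\sup(|\alpha|+A).
$$

The mean semigroup $T_tf(x)=\P_{\delta_x}\la f,X_t\ra=\Pi_x[e^{\int_0^t\alpha(\xi_s)ds}f(\xi_t)]$ has a continuous, strictly positive, symmetric kernel $q_t\le e^{Mt}p_t$. Its generator $L$ in $L^2$ has discrete spectrum $-\lambda_1>-\lambda_2>\cdots$. The function $\fa(x)=q_{t_0}(x,x)^{1/2}$ is continuous and lies in $\LL$. Each eigenfunction is continuous and bounded in modulus by a multiple of $\fa$. The first eigenvalue is simple, with eigenfunction $\phi_1>0$, $\|\phi_1\|_2=1$. As in \cite{RSZ}, we assume that $\lambda_1<0$ and that
\begin{equation}\label{ext}
\P_{\delta_x}(\|X_t\|=0)\in(0,1),\qquad t>0,\ x\in E.
\end{equation}
For a mechanism that does not depend on $x$, \eqref{ext} follows from Grey's condition $\int^\infty dz/\psi(z)<\infty$. The martingale $W_t=e^{\lambda_1t}\la\phi_1,X_t\ra$ has a limit $W_\infty$, and we put $\E=\{W_\infty=0\}$.

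\subsection{Main result}

Let $\C_l$ be the span of the eigenfunctions with $2\lambda_k<\lambda_1$, and $\C_c$ the span of those with $2\lambda_k=\lambda_1$. Let $\C_s$ consist of the functions in $\LL$ orthogonal to both. Fix an orthonormal basis of $\C_l$ made of eigenfunctions and starting with $\phi_1$, and regard it as a vector-valued function $\Phi$. Let $I_t$ be the inverse of $T_t$ on $\C_l$, and set
$$
H_t(g)=\la I_tg,X_t\ra\quad(g\in\C_l),\qquad H_t=\la I_t\Phi,X_t\ra .
$$
If $\mu$ has compact support, these are $L^2(\P_\mu)$-bounded martingales \cite[Lemma 1.1]{RSZ}. Their limits are denoted by $H_\infty(g)$ and $H_\infty$. The first coordinate of $H_t$ is $W_t$.

Let $G_1,G_2,G_3$ be centered Gaussian fields, indexed linearly by $\C_s,\C_c,\C_l$, independent of each other and of $X$, with respective variances
$$
\sigma_f^2=\int_0^\infty e^{\lambda_1s}\la A(T_sf)^2,\phi_1\ra_m\,ds,\quad
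\rho_h^2=\la Ah^2,\phi_1\ra_m,\quad
\beta_g^2=\int_0^\infty e^{-\lambda_1s}\la A(I_sg)^2,\phi_1\ra_m\,ds .
$$
All this notation is applied to vectors of functions componentwise.

\begin{thrm}\label{main}
Let $\mu\ne0$ be a finite measure with compact support. Let $g$, $h$ and $f$ be finite vectors with components in $\C_l$, $\C_c$ and $\C_s$ respectively. Under $\P_\mu(\cdot\mid\E^c)$, as $t\to\infty$, the law of
$$
\left(H_t,\ \frac{\la g,X_t\ra-H_\infty(T_tg)}{\sqrt{\la\phi_1,X_t\ra}},\ \frac{\la h,X_t\ra}{\sqrt{t\la\phi_1,X_t\ra}},\ \frac{\la f,X_t\ra}{\sqrt{\la\phi_1,X_t\ra}}\right)
$$
converges in total variation to the law of $(H^*,G_3(g),G_2(h),G_1(f))$. Here $H^*$ has the law of $H_\infty$ given $\E^c$ and is independent of the Gaussian fields. If each of $g,h,f$ has linearly independent components, the limit law is absolutely continuous.
\end{thrm}

Theorem 1.4 of \cite{RSZ} is this statement with weak convergence, and with $W_t$ in place of $H_t$.

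Total variation distance is not increased by measurable maps, even if they depend on $t$. We therefore get an approximation of unnormalized functionals. Write $f=f_l+f_c+f_s$ according to $\LL=\C_l\oplus\C_c\oplus\C_s$. Let $W^*$ be the first coordinate of $H^*$, and put $H^*(\theta\cdot\Phi)=\theta\cdot H^*$.

\begin{cor}
Let $\mu$ be as above and let $f$ be any finite vector of functions in $\LL$. The total variation distance between the law of $\la f,X_t\ra$ under $\P_\mu(\cdot\mid\E^c)$ and the law of
$$
H^*(T_tf_l)+e^{-\lambda_1t/2}\sqrt{W^*}\,\big(\sqrt t\,G_2(f_c)+G_1(f_s)\big)
$$
tends to $0$ as $t\to\infty$.
\end{cor}
\begin{pf}
Apply Theorem \ref{main} to $f_c$ and $f_s$, and use $\la f_l,X_t\ra=H_t(T_tf_l)$ and $\la\phi_1,X_t\ra=e^{-\lambda_1t}W_t$.
\end{pf}

\begin{remark}\label{r:sing}{\rm
Take $\beta=1$, $b=0$ and $n=\sum_kk^23^ky_k^{-1}\delta_{y_k}$ with $y_k=2^{-3^k}$. The second moment is finite. Grey's condition holds, since $\psi(z)\ge ck^23^kz$ for $z\ge1/y_k$ and $k$ large. So Theorem \ref{main} applies whenever the constant $a$ makes $X$ supercritical. However, $\int(1-\cos\theta y)\,n(dy)\to0$ along $\theta=2\pi/y_k$. By the Riemann--Lebesgue lemma, the L\'evy process with exponent $\psi$ has a singular law at every time, and its own central limit theorem fails in total variation.}
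\end{remark}

\begin{remark}{\rm
For weak convergence, \eqref{ext} can largely be dispensed with \cite{Y}. In Theorem \ref{main} it cannot be dropped. Let $\xi$ be Brownian motion on a circle, $\beta=1$, $\psi(z)=e^{-z}-1$ and $\|\mu\|=1$. All the other hypotheses hold, and $\|X_t\|$ is a Yule process. Thus $W_t$ is discrete, while $W_\infty$ is exponential.}
\end{remark}

\begin{remark}{\rm
The theorem does not extend to infinite families. Let $\xi$ be Brownian motion on $(\R/2\pi\mathbb Z)^3$, $\beta=1$ and $\psi(z)=-z/2+z^2$. Let $\mathcal D\subset\C_s$ be the countable set of mean zero trigonometric polynomials with rational coefficients and sup norm at most $1$. Then $\sup_{\mathcal D}|\la f,X_t\ra|<\infty$. On the real trigonometric basis $(e_k)$, the $G_1(e_k)$ are independent with variances of order $|k|^{-2}$. Put $g_n=\sum_{0<|k|\le n}G_1(e_k)e_k$. In probability, $\|g_n\|_2^2$ has order $n$, and $\|g_n\|_\infty=O(\sqrt{n\log n})$ by the Salem--Zygmund bound. Since $\sup_{\mathcal D}|G_1(f)|\ge\|g_n\|_2^2/\|g_n\|_\infty$, this supremum is a.s.\ infinite. The fields indexed by $\mathcal D$ are therefore mutually singular for every $t$.}
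\end{remark}

\section{Preliminaries}

Throughout, $F=(F_1,\dots,F_d)$ is a fixed vector of linearly independent elements of $\LL$, and $Z_t=\la F,X_t\ra$. The constants $c,C>0$ may change from line to line. Unless otherwise indicated, they depend only on the process, on $F$ and on the set $K$ chosen below.

\subsection{Excursion measures and moments}

We first recall facts from \cite[Sections 2 and 3]{RSZ}; see also \cite[Section 8.4]{Li}. By \eqref{ext}, $X$ under $\P_\mu$ is the sum of the atoms of a Poisson point process of paths $\omega$ with intensity $\int\N_x\,\mu(dx)$. Under the $\sigma$-finite measure $\N_x$, the path $(\omega_t)_{t>0}$ is Markov with the transition probabilities of $X$. For $g\ge0$ put $V_tg(x)=\N_x(1-e^{-\la g,\omega_t\ra})$, so that $\P_\mu e^{-\la g,X_t\ra}=e^{-\la V_tg,\mu\ra}$. For bounded $g$,
\begin{equation}\label{V}
V_tg=T_tg-\int_0^tT_{t-s}\Psi(\cdot,V_sg)\,ds,\qquad \Psi(x,z):=\beta(x)\big(\psi(x,z)+a(x)z\big).
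\end{equation}
Note that $|\Psi(x,z)|\le M|z|^2/2$ for ${\rm Re}\,z\ge0$. For $f\in\LL$,
\begin{equation}\label{mom}
\N_x\la f,\omega_t\ra=T_tf(x),\qquad
\N_x\la f,\omega_t\ra^2={\rm Var}_{\delta_x}\la f,X_t\ra=\int_0^tT_{t-s}[A(T_sf)^2](x)\,ds .
\end{equation}
The last integral is at most $Mte^{Mt}T_t(f^2)(x)$. Let $\lambda(f)$ be the smallest $\lambda_k$ that occurs in the eigen-expansion of $f$. By \cite[Lemmas 2.4 and 2.6]{RSZ}, for $t>3t_0$,
\begin{equation}\label{long}
|T_tf|\le C_fe^{-\lambda(f)t}\fa,\qquad
\N_x\la f,\omega_t\ra^2\le C_f\,\fa(x)\times
\begin{cases}e^{-\lambda_1t},&2\lambda(f)>\lambda_1,\\ te^{-\lambda_1t},&2\lambda(f)=\lambda_1,\\ e^{-2\lambda(f)t},&2\lambda(f)<\lambda_1.\end{cases}
\end{equation}

By \cite[Lemma 3.1]{RSZ} and the computations preceding the proof of the main theorem there, $\la I_t\Phi,\omega_t\ra$ converges in $L^1(\N_x)$ and $L^2(\N_x)$. Its limit $\widetilde H$ satisfies
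\begin{equation}\label{Ht}
\N_x\widetilde H=\Phi(x),\qquad \N_x(\theta\cdot\widetilde H)^2=\int_0^\infty T_s[A(\theta\cdot I_s\Phi)^2](x)\,ds\le C|\theta|^2\fa(x).
\end{equation}
Hence $H_\infty$ exists under $\P_\mu$ whenever $\la\fa,\mu\ra<\infty$, and it is the Poisson sum of the values of $\widetilde H$. Define the diagonal matrix $\Xi_t$ by $I_t\Phi=\Xi_t\Phi$. Its entries lie between $e^{\lambda_1t}$ and $e^{\lambda_1t/2}$. Given $\F_t$, the vector $\Xi_t^{-1}H_\infty$ has the law of $H_\infty$ under $\P_{X_t}$.

Finally, let $\mu$ have compact support. By \cite[Lemma 3.5]{RSZ} and the Cram\'er--Wold device, for vectors $h$ and $f$ as in Theorem \ref{main} we have, under $\P_\mu$,
\begin{equation}\label{weak}
e^{\lambda_1t/2}\big(t^{-1/2}\la h,X_t\ra,\ \la f,X_t\ra\big)\stackrel{d}{\to}\sqrt{W_\infty}\,\big(G_2(h),G_1(f)\big).
\end{equation}

\begin{lemma}\label{nondeg}
If $f\in\LL$ and $\|f\|_2>0$, then $\N_x\la f,\omega_1\ra^2>0$ for every $x$. The forms $\sigma_f^2,\rho_h^2,\beta_g^2$ are positive definite. So is the covariance of $H_\infty$ under $\P_\mu$, for $\mu\ne0$ with compact support.
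\end{lemma}
\begin{pf}
Suppose that $A(T_sf)^2=0$ a.e.\ on $(0,1)\times E$. By \eqref{mom}, $\la f,\omega_1\ra=0$ $\N_x$-a.e.\ for every $x$. Then $T_1f=0$, so $f=0$. Thus $A(T_sf)^2$ is not a.e.\ zero if $f\ne0$. Since $q_t>0$ and $\phi_1>0$, all the claims follow. For $\beta_g^2$ and $H_\infty$, take $f=I_1g$.
\end{pf}

For each $x$, the function $\vartheta\mapsto\N_x(1\wedge\la\vartheta\cdot F,\omega_1\ra^2)$ is continuous and positive on the unit sphere. We can therefore fix a relatively compact Borel set $K$ with $0<m(K)<\infty$ and
\begin{equation}\label{K}
\N_x\big(1\wedge\la\vartheta\cdot F,\omega_1\ra^2\big)\ge c,\qquad x\in K,\ |\vartheta|\ge1/4 .
\end{equation}
Let $\mathcal P(K)$ be the set of probability measures carried by $K$. Let $m_K$ be the restriction of $m$ to $K$, and put $c_K=\int_K\phi_1\,dm$. Applying \eqref{long} to $1_K-c_K\phi_1$, which is orthogonal to $\phi_1$, we get
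\begin{equation}\label{growth}
\P_\mu\big(e^{\lambda_1t}X_t(K)-c_KW_t\big)^2\le C(1+\la\fa,\mu\ra)^2e^{-ct},\qquad t>3t_0 .
\end{equation}
Since $\|q_t(x,\cdot)\|_2^2=q_{2t}(x,x)$, we have for $\mu\in\mathcal P(K)$, $1/2\le t\le1$ and $0<s\le t$,
\begin{equation}\label{short}
\P_\mu\la|\varphi|,X_t\ra\le C\|\varphi\|_2,\qquad
\P_\mu\big(\la\varphi,X_t\ra-\la T_s\varphi,X_{t-s}\ra\big)^2\le Cs\|\varphi\|_4^2 .
\end{equation}
The second bound, for $\varphi\in\LL$, follows from the first, \eqref{mom} and the Markov property.

\subsection{Estimates on the semigroups}

The next lemma is Stein's analyticity argument \cite[Chapter III]{St}, applied to vector-valued functions.

\begin{lemma}\label{stein}
Let $2\le q<\infty$, $\varphi_1,\dots,\varphi_k\in L^2\cap L^q$ and $\varphi^*=\max_l|\varphi_l|$. For $0<s\le2$,
$$
\big\|\max_l|LT_s\varphi_l|\big\|_q\le C_q\,s^{-1}\log(k+1)\,\|\varphi^*\|_q .
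$$
Consequently, for $0\le s\le1$ and $0<\Delta\le1$,
$$
\big\|\max_l|(T_\Delta-1)T_s\varphi_l|\big\|_q\le C_q\,\frac{\Delta}{s+\Delta}\log(k+1)\,\|\varphi^*\|_q .
$$
\end{lemma}
\begin{pf}
The operator $e^{-Mz}T_z$ is a contraction of $L^2(E;\ell_k^2)$ for ${\rm Re}\,z\ge0$. For real $z\ge0$ it is positive, symmetric and sub-Markovian, hence a contraction of $L^{q'}(E;\ell_k^\infty)$ for every $q'$. Put $p=2q+\log k$, and define $q'\in[2,\infty)$ by $1/q=1/p+(1-2/p)/q'$. Stein's interpolation theorem with parameter $2/p$ shows that $e^{-Mz}T_z$ is a contraction of $L^q(E;\ell^p_k)$ for $|\arg z|<\pi/p$. By Cauchy's estimate, its derivative at $s$ has norm at most $Cp/s$. The norms of $\ell_k^p$ and $\ell_k^\infty$ differ by a factor of at most $e$, which gives the first claim. The second follows by integration if $s\ge\Delta$, and from positivity if $s<\Delta$.
\end{pf}

For $0<r\le1/4$, an \emph{$r$-weight} is a function $w=T_rw_0$ with $0\le w_0\le1$ and $\int w_0\,dm\le1$. It satisfies $\|w\|_q\le e^M$ for $1\le q\le\infty$. We write $\zeta=\sqrt w$ and $[\zeta,S]\varphi=\zeta S\varphi-S(\zeta\varphi)$.

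\begin{lemma}\label{comm}
Let $w$ be an $r$-weight, $0<s\le1$ and $\varphi\in\LL$.
\begin{description}
\item[(1)] $\|T_sw-w\|_q\le C_q\,s/r$ for $2\le q<\infty$.
\item[(2)] If $S$ has a kernel between $0$ and $q_s$, then $\|[\zeta,S]\varphi\|_2\le C(s/r)^{1/4}\|\varphi\|_4$.
\item[(3)] If $s\le r$, then $\|[\zeta,LT_s]\varphi\|_2\le Cs^{-1}(s/r)^{1/8}(\|\varphi\|_2+\|\varphi\|_4)$.
\end{description}
\end{lemma}
\begin{pf}
Part (1) follows from Lemma \ref{stein}. For (2), use $|\zeta(x)-\zeta(y)|^2\le|w(x)-w(y)|$ and the Cauchy--Schwarz inequality twice:
\begin{align*}
\|[\zeta,S]\varphi\|_2^2&\le C\iint q_s(x,y)|w(x)-w(y)|\,|\varphi(y)|^2\,m(dx)m(dy)\\
&\le C\|\varphi\|_4^2\Big(\iint q_s(x,y)(w(x)-w(y))^2\,m(dx)m(dy)\Big)^{1/2}.
\end{align*}
The last double integral is at most $2\la w,e^{Ms}w-T_sw\ra_m\le Cs/r$.

For (3), put $\eta=(s/r)^{1/8}$. By the spectral theorem, $LT_s$ differs from $(\eta s)^{-1}(T_{(1+\eta)s}-T_s)$ by an operator of norm at most $C\eta/s$ on $L^2$. Now use (2) and the boundedness of $\zeta$.
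\end{pf}

Let $v(x)=-\log\P_{\delta_x}(\|X_1\|=0)$, which is finite by \eqref{ext}. The next lemma turns this into a rate of decay for $V_s$. The comparison with a Schr\"odinger semigroup is in the spirit of the semiclassical extinction criteria of \cite{BHV}.

\begin{lemma}\label{collapse}
Suppose that $m(B)<\infty$ and that $v$ is bounded on $B$. For every $r$-weight $w$ and all $0<s\le r$, $\lambda\ge1$ and $z\ge0$,
$$
\int wV_s(z1_B)\,dm\le z\lambda^{-s/2}\int w\,dm+C_B\,z\big(\lambda^{-1/4}+(s/r)^{1/4}\big)+C\lambda^2 .
$$
\end{lemma}
\begin{pf}
Let $\kappa=\Psi(\cdot,\lambda)/\lambda$, so that $0\le\kappa\le M\lambda$. Let $S_t$ be the self-adjoint Feynman--Kac semigroup of $\xi$ with potential $\alpha-\kappa$. Then \eqref{V} is equivalent to
$$
V_tg=S_tg+\int_0^tS_{t-s}\big[\kappa V_sg-\Psi(\cdot,V_sg)\big]\,ds .
$$
Since $\Psi(x,y)/y$ is nondecreasing in $y$, the quantity $\kappa y-\Psi(\cdot,y)$ is at most $M\lambda^2$ for all $y\ge0$, and it is nonnegative for $y\le\lambda$. The first fact gives $V_s(z1_B)\le zS_s1_B+C\lambda^2$. The second, applied with $g=e^{-M}\lambda1_B$, gives $S_1g\le V_1g\le v$. Hence $\|S_{1/2}1_B\|_2^2=\la1_B,S_11_B\ra_m\le C_B/\lambda$.

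Put $\varphi=\zeta1_B\le C1_B$. By the spectral theorem and H\"older's inequality,
$$
\|S_s\varphi\|_2\le\|\varphi\|_2^{1-2s}\|S_{1/2}\varphi\|_2^{2s}\le\lambda^{-s/2}\|\zeta\|_2^{1-2s}(C_B\lambda^{-1/4})^{2s}\le\lambda^{-s/2}\|\zeta\|_2+C_B\lambda^{-1/4}.
$$
Finally, $\int wS_s1_B\,dm\le\|\zeta\|_2(\|S_s\varphi\|_2+\|[\zeta,S_s]1_B\|_2)$, and Lemma \ref{comm}(2) applies.
\end{pf}

\subsection{Three lemmas on total variation}

For a finite measure $\nu$ on $\R^d$, put $\dd(\nu,z)=\|\nu*\delta_z-\nu\|$. This is subadditive in $z$, and it is not increased by convolving $\nu$ with a probability measure.

\begin{lemma}\label{LP}
Let $U$ be a random vector in $\R^d$. Let $J\ge1$, and let $\Omega_J\supset\Omega_{J+1}\supset\cdots$ be events with intersection $\Omega_\infty$. Suppose that
$$
|\P(e^{\ii\theta\cdot U};\Omega_j)|\le2^{-(d+2)j}\qquad\text{for }j\ge J,\ 2^{j-1}\le|\theta|\le2^{j+1}.
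$$
Then for $\ell\ge1$ and $|z|\le1$,
$$
\dd\big(\P(U\in\cdot\,,\Omega_J),z\big)\le C_d\big(\P(\Omega_J\setminus\Omega_\infty)+\P(|U|>\ell)+\ell^d2^{(d+1)J}|z|\big).
$$
\end{lemma}
\begin{pf}
Take a real Schwartz function $k$ with $\hat k=1$ on $\{|\theta|\le1/2\}$ and $\hat k=0$ on $\{|\theta|\ge1\}$. Put $k_j=2^{jd}k(2^j\cdot)$ and $\nu_j=\P(U\in\cdot\,,\Omega_j)$. By Fourier inversion and the hypothesis,
$$
\varphi=\nu_J*k_J+\sum_{j\ge J}\nu_j*(k_{j+1}-k_j)
$$
is a function with Lipschitz constant at most $C_d2^{(d+1)J}$. Since $\nu_j*k_j\to\nu_\infty$ as distributions, summation by parts gives $\nu_\infty=\varphi-\sum_{j\ge J}(\nu_j-\nu_{j+1})*k_{j+1}$. Thus $\|\nu_J-\varphi\,dx\|\le C_d\P(\Omega_J\setminus\Omega_\infty)$. Use this approximation on the ball of radius $\ell+1$, and the bound $2\P(|U|>\ell)$ outside it.
\end{pf}

The next lemma is Mineka's coupling \cite{Min}, and the one after it is standard.

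\begin{lemma}\label{mineka}
If $\nu$ is a probability measure and $\dd(\nu,z)\le1$, then $\dd(\nu^{*l},z)\le Cl^{-1/2}$ with an absolute constant $C$.
\end{lemma}
\begin{pf}
Choose $\nu'\le\nu\wedge(\nu*\delta_{-z})$ of mass $1/2$. Then $\nu\ge\nu'*\frac12(\delta_0+\delta_z)$. Hence $\nu^{*l}$ is a mixture of laws having $(\frac12(\delta_0+\delta_z))^{*k}$ as a convolution factor, where $k$ is binomial with parameters $l$ and $1/2$. For such a law, $\dd(\cdot,z)\le C(k+1)^{-1/2}$. Now average over $k$.
\end{pf}

\begin{lemma}\label{upgrade}
Suppose that $\nu_t\to\nu$ weakly and that $\lim_{\delta\to0}\limsup_{t}\sup_{|z|\le\delta}\dd(\nu_t,z)=0$. Then $\|\nu_t-\nu\|\to0$, and $\nu$ is absolutely continuous.
\end{lemma}
\begin{pf}
Let $k_\delta$ be the density of $\mathcal N(0,\delta^2I)$. By Scheff\'e's lemma, $\|(\nu_t-\nu)*k_\delta\|\to0$. By lower semicontinuity, $\|\nu-\nu*k_\delta\|\le\limsup_t\|\nu_t-\nu_t*k_\delta\|$, and the right side tends to $0$ with $\delta$.
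\end{pf}

\section{Proof of the main theorem}

We first show that $Z_1$ and $H_\infty$ have smooth laws when the initial mass is large. We then combine this with \eqref{weak}.

\subsection{Smoothness at a fixed time}

For $\theta\in\R^d$ and $t>0$ put
$$
u_t^\theta(x)=\N_x\big(1-e^{\ii\theta\cdot\la F,\omega_t\ra}\big),\qquad P^\theta_t={\rm Re}\,u_t^\theta\ge0,\qquad u_0^\theta=-\ii\theta\cdot F.
$$
Then $\P_\mu(e^{\ii\theta\cdot Z_{s+t}}\mid\F_s)=e^{-\la u^\theta_t,X_s\ra}$, and
\begin{equation}\label{u}
|u_t^\theta-u_t^{\theta'}|\le|\theta-\theta'|\,T_t|F|,\qquad
u_t^\theta=-\ii T_t(\theta\cdot F)-\int_0^tT_{t-s}\Psi(\cdot,u_s^\theta)\,ds .
\end{equation}
For bounded $F$, the equation follows from \eqref{V} with $g=z_1(\theta\cdot F)^++z_2(\theta\cdot F)^-$ by analytic continuation in $z_1,z_2$. The general case follows by dominated convergence. Note that $\|\Psi(\cdot,u_s^\theta)\|_2\le C|\theta|^2$ for $s\le2$.

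Let $\Lambda>0$ be a constant to be chosen. For an integer $j$ set
$$
R=2^j,\quad \tau=\tau_j=\Lambda/j,\quad r=j^{-1/2},\quad n=4R^{d+5},\quad\Delta=\tau/n,\quad s_i=i\Delta .
$$
We always take $j$ so large that $\tau\le r\le1/4$. Partition $\Theta_j=\{\theta\in\mathbb Z^d:R/4\le|\theta|\le3R\}$ into at most $Cj^{3d}$ \emph{cells} of diameter at most $Rj^{-3}$. In each cell $Q$ choose a point $\theta_Q$, and put $\vartheta_Q=\theta_Q/R$.

Let $n_0=R^{d+2}$, $n_1=n_0+n/4$ and $n_2=n_0+n/2\le3n/4$. Put $\chi_i=1$ for $n_0\le i<n_1$, $\chi_i=-1$ for $n_1\le i<n_2$, and $\chi_i=0$ otherwise. Thus $\sum_i\chi_i=0$. For a sequence of functions $y=(y_i)_{0\le i\le n}$ define
$$
(\K y)_k=\sum_{i\le k}\chi_iT_{s_k-s_i}(y_{i+1}-y_i)\quad(0\le k\le n),\qquad
\Q y=\frac1n\sum_{k<n}T_{\tau-s_k}|(\K y)_k|^2 .
$$
Summation by parts gives
\begin{equation}\label{abel}
(\K y)_k=\chi_ky_{k+1}+\sum_{i\le k}(\chi_{i-1}-\chi_i)T_{s_k-s_i}y_i+\sum_{i\le k}\chi_{i-1}(T_\Delta-1)T_{s_k-s_i}y_i .
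\end{equation}
We apply these operators to $y_i^\theta=R^{-1}u^\theta_{s_i}$. The following is the inequality of Cram\'er--Rao type mentioned in the introduction.

\begin{lemma}\label{CR}
There is a function $\mathfrak e\ge0$ with $\|\mathfrak e\|_1\le C/R$ such that, for all $\theta\in\Theta_j$ and $\eps>0$,
$$
|(\K y^\theta)_n|\le C\eps^{-1}\tau P^\theta_\tau+\eps\,\Q y^\theta+\mathfrak e .
$$
\end{lemma}
\begin{pf}
Write $u=u^\theta$, $\delta_i=u_{s_{i+1}}-u_{s_i}$, $\mathsf z=e^{\ii\theta\cdot\la F,\omega_\tau\ra}$ and $Y=\sum_i\chi_i\la\delta_i,\omega_{\tau-s_i}\ra$. For $n_0\le i<n$, the Markov property gives
\begin{align*}
\delta_n(x)&=\N_x\big(e^{-\la u_{s_i},\omega_{\tau-s_i}\ra}-e^{-\la u_{s_{i+1}},\omega_{\tau-s_i}\ra}\big),\\
\N_x\big(\mathsf z\la\delta_i,\omega_{\tau-s_i}\ra\big)&=\N_x\big(e^{-\la u_{s_i},\omega_{\tau-s_i}\ra}\la\delta_i,\omega_{\tau-s_i}\ra\big).
\end{align*}
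On the right half-plane, $|e^{-z}-e^{-z'}-e^{-z}(z'-z)|\le|z'-z|^2/2$. So by \eqref{mom}, these two quantities differ by at most $CT_{\tau-s_i}|\delta_i|^2(x)$. The first does not depend on $i$, and $\sum\chi_i=0$. Therefore
\begin{equation}\label{zero}
|\N_x(\mathsf zY)|\le C\sum_{n_0\le i<n}T_{\tau-s_i}|\delta_i|^2(x).
\end{equation}
By \eqref{u} and Lemma \ref{stein}, $\|\delta_i\|_2\le C(R/i+R^2n^{-1}\log n)$. The right side of \eqref{zero} thus has $L^1$ norm at most
$$
C\big(R^2/n_0+R^4n^{-1}\log^2n\big)\le CR^{-d}.
$$
Let $R\mathfrak e$ be the sum of these right sides over $\theta\in\Theta_j$. Then $\|\mathfrak e\|_1\le C/R$.

By \eqref{mom}, polarization and the Markov property, $\N_xY=R(\K y^\theta)_n(x)$ and
$$
\N_x|Y|^2=R^2\sum_{k<n}\int_0^\Delta T_{\tau-s_k-s}\big[A|T_s(\K y^\theta)_k|^2\big](x)\,ds\le CR^2\tau\,\Q y^\theta(x).
$$
Since $\N_x|1-\mathsf z|^2=2P_\tau^\theta(x)$, we get
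$$
|\N_xY|\le|\N_x((1-\mathsf z)Y)|+|\N_x(\mathsf zY)|\le CR\big(\tau P^\theta_\tau(x)\,\Q y^\theta(x)\big)^{1/2}+R\mathfrak e(x).
$$
The claim follows from the inequality of arithmetic and geometric means.
\end{pf}

Next we test this inequality against weights, and make it uniform over a cell.

\begin{lemma}\label{weighted}
For every $\eps_0>0$ there are constants $\Lambda,c_1,C_1>0$ and a function $\Upsilon\ge0$ with $\|\Upsilon\|_2\le\eps_0$ such that the following holds. For all large $j$ and every cell $Q$, there is $g_Q\in\LL$ with $\|g_Q\|_4\le C$ and
$$
0\le c_1j\,g_Q\le\min_{\theta\in Q}P_\tau^\theta ,
$$
and every $r$-weight $w$ satisfies
\begin{equation}\label{wineq}
\Big|\int w\,T_\tau(\vartheta_Q\cdot F)\,dm\Big|\le\int w\,(g_Q+T_\tau\Upsilon+\eps_0)\,dm+C_1j^{-1/8}.
\end{equation}
\end{lemma}
\begin{pf}
Let $B$ be a set of finite measure on which $v$ and $|F|$ are bounded, and put $M_B=\sup_B|F|$. In this proof the $O$-terms may depend on $B$ and $\Lambda$, while the constants $C$ do not. Write $y=y^{\theta_Q}$, so that $|y_i|\le3T_{s_i}|F|$.

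\emph{Step 1: bounds on $\K$.} Both $\log n$ and $\log\#\Theta_j$ are at most $Cj$, and $|y_i^\theta-y_i|\le j^{-3}T_{s_i}|F|$ for $\theta\in Q$. Put $\eta_k=\max_{\theta\in Q}|(\K(y^\theta-y))_k|$. By \eqref{abel} and Lemma \ref{stein},
\begin{equation}\label{crude}
\|\eta_k\|_2\le C/j,\qquad\|(\K y)_k\|_4\le Cj,\qquad\|(\K y)_n\|_4\le C.
\end{equation}
The last bound holds because only indices $i\le3n/4$ contribute. Moreover, every sequence $y'$ in $L^2$ satisfies
\begin{equation}\label{maxreg}
\frac1n\sum_{k<n}\|(\K y')_k\|_2^2\le C\max_i\|y'_i\|_2^2 .
\end{equation}
This is clear for the first two terms of \eqref{abel}. For the third, expand in eigenfunctions. If $z>0$ is an eigenvalue of $T_\Delta$, the third term acts on $(\chi_{i-1}y_i')$ by convolution with $((z-1)z^l)_{0\le l<n}$. This kernel has $\ell^1$ norm $|z^n-1|\le e^M$, so Young's inequality gives \eqref{maxreg}.

\emph{Step 2: the variance term.} By symmetry,
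$$
\int w\,\Q y\,dm=\frac1n\sum_{k<n}\int(T_{\tau-s_k}w)\,|(\K y)_k|^2\,dm.
$$
Lemma \ref{comm}(1) gives $\|T_{\tau-s_k}w-w\|_{16}=O(j^{-1/2})$, and H\"older's inequality gives $\||\varphi|^2\|_{16/15}\le\|\varphi\|_2^{7/4}\|\varphi\|_4^{1/4}$. So by \eqref{crude} and \eqref{maxreg}, replacing $T_{\tau-s_k}w$ by $w$ costs $O(j^{-1/4})$.

In \eqref{abel}, write $(T_\Delta-1)T_s=\int_s^{s+\Delta}LT_{s'}\,ds'$. Parts (2) and (3) of Lemma \ref{comm} then give, for $k<n$,
$$
\|\zeta(\K y)_k-(\K(\zeta y))_k\|_2\le C(\tau/r)^{1/4}+C\int_0^\tau(s/r)^{1/8}\frac{ds}s=O(j^{-1/16}).
$$
Apply \eqref{maxreg} to $\zeta y$, and use $|y_i|^2\le CT_{s_i}(|F|^2)$ and Lemma \ref{comm}(1). We obtain
\begin{equation}\label{var}
\int w\,\Q y\,dm\le C\int w\,T_\tau(|F|^2)\,dm+O(j^{-1/8}).
\end{equation}

\emph{Step 3: the mean term.} By \eqref{abel},
$$
(\K y)_n=-T_{\tau-s_{n_0}}y_{n_0}+2T_{\tau-s_{n_1}}y_{n_1}-T_{\tau-s_{n_2}}y_{n_2}+(T_\Delta-1)\sum_i\chi_{i-1}T_{\tau-s_i}y_i .
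$$
Since $s_{n_0}\le R^{-3}$, \eqref{u} shows that the first term is $\ii T_\tau(\vartheta_Q\cdot F)+O(R^{-2})$ in $L^2$. The integral of the last term against $w$ has modulus at most $Cn\|T_\Delta w-w\|_2=O(j^{-1/2})$.

For the two middle terms, use $|1-e^{\ii z}|\le2\wedge|z|\le3(1-e^{-|z|})$ to get
$$
|y_i|\le3R^{-1}V_{s_i}(3RM_B1_B)+3T_{s_i}(|F|1_{B^c}).
$$
Apply Lemma \ref{collapse} with $\lambda=R^{1/4}$. For $i\in\{n_1,n_2\}$ we have $s_i\ge\tau/4$, so $\lambda^{-s_i/2}\le2^{-\Lambda/32}$. Together with Lemma \ref{comm}(1), this gives
$$
\int w\,T_{\tau-s_i}|y_i|\,dm\le\int w\big(9M_B2^{-\Lambda/32}+3T_\tau(|F|1_{B^c})\big)dm+O(j^{-1/8}).
$$
Hence
\begin{equation}\label{mean}
\Big|\int w\,T_\tau(\vartheta_Q\cdot F)\,dm\Big|\le\int w\Big(|(\K y)_n|+27M_B2^{-\Lambda/32}+9T_\tau(|F|1_{B^c})\Big)dm+O(j^{-1/8}).
\end{equation}

\emph{Step 4: conclusion.} Let $0<\eps\le1$. By Lemma \ref{CR}, for every $\theta\in Q$,
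$$
|(\K y)_n|\le C\eps^{-1}\tau P_\tau^\theta+2\eps\,\Q y+\Big(\mathfrak e+\eta_n+\frac2n\sum_{k<n}T_{\tau-s_k}\eta_k^2\Big).
$$
Only the first term on the right depends on $\theta$. So the inequality remains true with that term replaced by
$$
g_Q:=|(\K y)_n|\wedge C\eps^{-1}\tau\min_{\theta\in Q}P_\tau^\theta .
$$
By \eqref{crude}, $\|g_Q\|_4\le C$, and the bracket has integral $O(1/j)$ against $w$. Put $\Upsilon=9|F|1_{B^c}+2C\eps|F|^2$, with $C$ from \eqref{var}. Since $v<\infty$ everywhere, we can choose $B$ and $\eps$ so that $\|\Upsilon\|_2\le\eps_0$. Then choose $\Lambda$ so that $27M_B2^{-\Lambda/32}\le\eps_0$. Now \eqref{var} and \eqref{mean} give \eqref{wineq}, and we may take $c_1=\eps/(C\Lambda)$.
\end{pf}

\begin{lemma}\label{prob}
For every $\delta>0$ there are $\Lambda,c_1,C_2,j_0>0$ with the following property. For each $\mu\in\mathcal P(K)$ there is an event $\Omega_*$ with $\P_\mu(\Omega_*)\ge1-\delta$ such that, for all $j\ge j_0$ and all cells $Q$ of $\Theta_j$,
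\begin{equation}\label{fail}
\P_\mu\Big(\Omega_*,\ \min_{\theta\in Q}\la P^\theta_\tau,X_{1-\tau}\ra<c_1j\,(|\vartheta_Q\cdot Z_1|-\delta)\Big)\le C_2j^{-1/24}.
\end{equation}
\end{lemma}
\begin{pf}
Apply Lemma \ref{weighted}, with $\eps_0$ to be chosen. Put $\tau'=\tau'_j=\tau+r\le1/2$ and
$$
\varphi=\big(|T_{\tau'}(\vartheta_Q\cdot F)|-T_rg_Q-T_{\tau'}\Upsilon-e^M\eps_0\big)^+ .
$$
Then $\|\varphi\|_4\le C$. Let $0\le w_0\le1$ and $\int w_0\,dm\le1$. Split $\{\varphi>0\}$ according to the sign of $T_{\tau'}(\vartheta_Q\cdot F)$. Applying \eqref{wineq} to the weights generated by the restrictions of $w_0$ to the two parts, we get $\int w_0\varphi\,dm\le2C_1j^{-1/8}$.

The mean measure of $X_{1-\tau'}$ has a density $\varrho$ with $\|\varrho\|_1\le e^M$ and $\|\varrho\|_2\le C$. Take $k=j^{1/12}\ge e^M$ and $w_0=k^{-1}\varrho1_{\{\varrho\le k\}}$. Then
$$
\P_\mu\la\varphi,X_{1-\tau'}\ra\le2C_1kj^{-1/8}+\|\varphi\|_4\|\varrho1_{\{\varrho>k\}}\|_{4/3}\le2C_1kj^{-1/8}+Ck^{-1/2}=O(j^{-1/24}).
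$$
By \eqref{short}, both $\la g_Q,X_{1-\tau}\ra-\la T_rg_Q,X_{1-\tau'}\ra$ and $Z_1-\la T_{\tau'}F,X_{1-\tau'}\ra$ are $O(j^{-1/4})$ in $L^2(\P_\mu)$. Thus, outside an event of probability $O(j^{-1/24})$,
$$
\la g_Q,X_{1-\tau}\ra\ge|\vartheta_Q\cdot Z_1|-\la T_{\tau'}\Upsilon+e^M\eps_0,X_{1-\tau'}\ra-\delta/2 .
$$
Let $\Omega_*$ be the event that $\la T_{\tau'_j}\Upsilon+e^M\eps_0,X_{1-\tau'_j}\ra\le\delta/2$ for all $j\ge j_0$. Then \eqref{fail} holds.

The process $\la T_{1-t}\Upsilon,X_t\ra$ is a nonnegative martingale with mean at most $C\eps_0$, by \eqref{short}. The process $e^{-Mt}\|X_t\|$ is a supermartingale. The maximal inequality gives $\P_\mu(\Omega_*^c)\le C\eps_0/\delta$, which is at most $\delta$ for small $\eps_0$.
\end{pf}

The bound \eqref{fail} is too weak to be summed over all cells. We gain the missing powers of $j$ by adding independent copies.

\begin{prop}\label{shiftZ}
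For every finite measure $\mu$ with $\la T_1|F|,\mu\ra<\infty$ and every $z\in\R^d$,
$$
\dd\big(\P_\mu(Z_1\in\cdot),z\big)\le C(1+|z|)\,\mu(K)^{-1/2}.
$$
\end{prop}
\begin{pf}
It is enough to find an integer $N$ and $z_0>0$ such that
\begin{equation}\label{unit}
\dd\big(\P_{N\mu}(Z_1\in\cdot),z\big)\le1,\qquad\mu\in\mathcal P(K),\ |z|\le z_0 .
\end{equation}
Indeed, by the branching property, the law of $Z_1$ under a general $\P_\mu$ has the $\lfloor\mu(K)/N\rfloor$-th power of such a law as a convolution factor. Lemma \ref{mineka} and subadditivity in $z$ then give the claim.

Let $\mu\in\mathcal P(K)$ and $|\vartheta|\ge1/4$. All the choices below are uniform in $\mu$. By \eqref{K} and the inequality $1-z^{-1}\sin z\ge c(1\wedge z^2)$, we have $\int_0^1\la P_1^{s\vartheta},\mu\ra\,ds\ge c$. Hence $|\P_\mu e^{\ii s\vartheta\cdot Z_1}|\le e^{-c}$ for some $s\in[0,1]$, and so $\P_\mu(2\wedge|\vartheta\cdot Z_1|)\ge1-e^{-c}$. Thus there are $\delta,\ell>0$ such that
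$$
\P_\mu(|\vartheta\cdot Z_1|\ge3\delta)\ge3\delta\quad(|\vartheta|\ge1/4),\qquad\P_\mu(|Z_1|>\ell)\le\delta .
$$
Apply Lemma \ref{prob} with this $\delta$. Fix a finite $\delta/\ell$-net of $\{1/4\le|\vartheta|\le3\}$, an integer
$$
N_0\ge\max\{24(3d+2),\ (d+3)/(c_1\delta)\},
$$
and a small $\eps>0$.

Realize $X$ under $\P_{N\mu}$ as the sum of $N$ independent copies with law $\P_\mu$. Call a copy \emph{$\vartheta$-good} if it belongs to $\Omega_*$ and satisfies $|Z_1|\le\ell$ and $|\vartheta\cdot Z_1|\ge3\delta$. This has probability at least $\delta$. Choose $N$ so large that, with probability at least $1-\eps$, every point $\vartheta$ of the net has at least $2N_0$ copies that are $\vartheta$-good.

Consider the event that, for some $j\ge J$ and some cell of $\Theta_j$, the event in \eqref{fail} occurs for at least $N_0$ copies. Its probability is at most
$$
\sum_{j\ge J}Cj^{3d}\binom N{N_0}\big(C_2j^{-1/24}\big)^{N_0},
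$$
which is less than $\eps$ for large $J$. If $\vartheta$ is the point of the net nearest to $\vartheta_Q$, every $\vartheta$-good copy satisfies $|\vartheta_Q\cdot Z_1|\ge2\delta$. So with probability at least $1-2\eps$, for every $j\ge J$ and every cell, at least $N_0$ copies contribute $c_1\delta j$ or more. In that case
\begin{equation}\label{good1}
\min_{\theta\in\Theta_j}\la P^\theta_{\tau_j},X_{1-\tau_j}\ra\ge(d+3)j
\end{equation}
for all $j\ge J$. Increasing $J$, we also have by the maximal inequality, with probability at least $1-\eps$,
\begin{equation}\label{good2}
\sqrt d\,\la T_{\tau_j}|F|,X_{1-\tau_j}\ra\le j
\end{equation}
for all $j\ge J$.

Let $\Omega_j\in\F_{1-\tau_j}$ be the event that \eqref{good1} and \eqref{good2} hold for the indices $J,\dots,j$. Every $\theta\in\R^d$ with $2^{j-1}\le|\theta|\le2^{j+1}$ is within $\sqrt d$ of $\Theta_j$. By the first inequality in \eqref{u},
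$$
|\P_{N\mu}(e^{\ii\theta\cdot Z_1};\Omega_j)|\le\P_{N\mu}\big(e^{-\la P^\theta_{\tau_j},X_{1-\tau_j}\ra};\Omega_j\big)\le e^{-(d+2)j}.
$$
Moreover $\P_{N\mu}(\Omega_\infty)\ge1-3\eps$ and $\P_{N\mu}|Z_1|\le CN$. If $\eps$ is small enough in terms of $d$, Lemma \ref{LP} gives \eqref{unit}.
\end{pf}

\subsection{Smoothness of the martingale limit}

\begin{lemma}\label{pull}
There is $t_*>0$ such that $V_tg\ge c\big(\int_K(g\wedge1)\,dm\big)^2$ on $K$, for all Borel $g\ge0$ and all $t\ge t_*$.
\end{lemma}
\begin{pf}
We may assume that $g\le1_K$. By the eigenfunction expansion, $e^{\lambda_1t}q_t(x,y)\to\phi_1(x)\phi_1(y)$ uniformly on $K\times K$. Use $1-e^{-z}\ge z-z^2/2$, and \eqref{long} for $1_K$. For $0<\eps\le1$, $x\in K$ and large $t$, we get
$$
V_tg(x)\ge V_t(\eps e^{\lambda_1t}g)(x)\ge c\,\eps\int g\,dm-C\eps^2 .
$$
Take $\eps$ to be a small multiple of $\int g\,dm$.
\end{pf}

From now on $\gamma=1/(4|\lambda_1|)$, so that $e^{-\lambda_1\gamma j}=e^{j/4}$.

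\begin{prop}\label{shiftH}
For every finite measure $\mu$ with $\la\fa,\mu\ra<\infty$ and every $z$,
$$
\dd\big(\P_\mu(H_\infty\in\cdot),z\big)\le C(1+|z|)\,\mu(K)^{-1/2}.
$$
\end{prop}
\begin{pf}
Put $\widetilde P^\theta(x)=\N_x(1-\cos\theta\cdot\widetilde H)$. Then
$$
|\P_\mu(e^{\ii\theta\cdot H_\infty}\mid\F_t)|=\exp\big(-\la\widetilde P^{\,\Xi_t\theta},X_t\ra\big),\qquad\text{and hence}\qquad\widetilde P^\theta\ge V_t\widetilde P^{\,\Xi_t\theta}.
$$
By Lemma \ref{nondeg}, the characteristic function of $H_\infty$ under $\P_{m_K}$ has modulus less than $1$ on a small sphere $\{|\theta|=\eps_1\}$. On this sphere, $\int_K\widetilde P^\theta dm\ge c$. Also $\widetilde P^\theta\le C$ on $K$ by \eqref{Ht}, so $\int_K(\widetilde P^\theta\wedge1)\,dm\ge c$.

For every large $\theta$ there is $t\ge t_*$ with $|\Xi_t\theta|=\eps_1$. By Lemma \ref{pull}, $\widetilde P^\theta\ge c$ on $K$ for all large $\theta$. Since $|\Xi_{\gamma j}\theta|\ge e^{-j/4}|\theta|$, we conclude that for large $j$ and $|\theta|\ge2^{j-1}$,
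$$
|\P_\mu(e^{\ii\theta\cdot H_\infty}\mid\F_{\gamma j})|\le e^{-cX_{\gamma j}(K)}.
$$
So for large $J$, the hypothesis of Lemma \ref{LP} holds with $\Omega_j=\{X_{\gamma l}(K)\ge e^{l/4}\text{ for }J\le l\le j\}$.

Under $\P_{N\mu}$ with $\mu\in\mathcal P(K)$, we have $W_0\ge cN$ and ${\rm Var}\,W_\infty\le CN$. Let $\eps>0$. By Doob's inequality, for large $N$ we have $\inf_lW_{\gamma l}\ge2/c_K$ with probability at least $1-\eps$. By \eqref{growth}, $\P_{N\mu}(\Omega_\infty)\ge1-2\eps$ for large $J$, uniformly in $\mu$. The second moments of $H_\infty$ are also bounded uniformly in $\mu$. Lemma \ref{LP} now gives \eqref{unit} with $H_\infty$ in place of $Z_1$, and the claim follows as before.
\end{pf}

\subsection{Convergence in total variation}

Assume now that each of $h$ and $f$ has linearly independent components, and take $F=(\Phi,h,f)$. The initial measure $\mu\ne0$ has compact support. Put
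$$
D_t={\rm diag}\big(\Xi_t,\ t^{-1/2}e^{\lambda_1t/2}I,\ e^{\lambda_1t/2}I\big),\qquad U_t=D_tZ_t,
$$
$$
U_\infty=\big(H_\infty,\ \sqrt{W_\infty}\,G_2(h),\ \sqrt{W_\infty}\,G_1(f)\big).
$$
By \eqref{long}, the mean and the covariance of $U_t$ under $\P_{\delta_x}$ are bounded by $C\fa(x)$ for $t>3t_0$.

\begin{lemma}\label{stable}
For every event $\Omega'\in\F_\infty$, the measures $\P_\mu(U_t\in\cdot\,,\Omega')$ converge weakly to $\P_\mu(U_\infty\in\cdot\,,\Omega')$.
\end{lemma}
\begin{pf}
Let $\theta=(0,\theta_2,\theta_1)$, and let $\Sigma$ be the variance of $\theta_2\cdot G_2(h)+\theta_1\cdot G_1(f)$. For fixed $s$ we have $D_{t-s}^{-1}D_t\theta\to e^{\lambda_1s/2}\theta$. The characteristic functions in \eqref{weak} and their limit have no zeros, so their continuous logarithms converge locally uniformly. Thus
$$
u_{t-s}^{D_t\theta}(x)\to-\log\P_{\delta_x}\exp\big(-\tfrac12e^{\lambda_1s}\Sigma W_\infty\big),\qquad x\in E.
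$$
The left side is bounded by $C_\theta\fa(x)$ for large $t$. By dominated convergence and the branching property,
$$
\P_\mu(e^{\ii\theta\cdot U_t}\mid\F_s)\to\P_\mu(e^{-\Sigma W_\infty/2}\mid\F_s)\quad\text{a.s.}
$$
Since $s$ is arbitrary, $\P_\mu(Ye^{\ii\theta\cdot U_t})\to\P_\mu(Ye^{-\Sigma W_\infty/2})$ for every bounded $\F_\infty$-measurable $Y$. Take $Y=1_{\Omega'}e^{\ii\theta_3\cdot H_\infty}$, and recall that $H_t\to H_\infty$.
\end{pf}

\begin{lemma}\label{TVU}
The measures $\nu_t=\P_\mu(U_t\in\cdot\,,\E^c)$ converge in total variation to $\P_\mu(U_\infty\in\cdot\,,\E^c)$, which is absolutely continuous.
\end{lemma}
\begin{pf}
By Lemma \ref{nondeg}, $U_\infty$ has a non-singular covariance under $\P_{m_K}$. So its characteristic function has modulus less than $1$ on some sphere $\{|\theta|=\eps_1\}$ with $\eps_1\le1$. On this sphere, $P_s^{D_s\theta}\le C$ on $K$ for $s>3t_0$. By Lemma \ref{stable} applied to $m_K$, there is $t_1>3t_0+1/|\lambda_1|$ such that
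\begin{equation}\label{sphere}
\int_K\big(P_s^{D_s\theta}\wedge1\big)\,dm\ge c,\qquad s\ge t_1,\ |\theta|=\eps_1 .
\end{equation}
Let $\eta$ be a random vector, independent of $X$, whose characteristic function vanishes outside the ball of radius $\eps_2=\eps_1/\|D_{t_1}^{-1}\|$. Put $\widetilde U_t=D_t(Z_t+\eta)$. We claim that for all large $j$, uniformly in $t\ge t_1$,
\begin{equation}\label{cramer}
|\P_\mu(e^{\ii\theta\cdot\widetilde U_t}\mid\F_{\gamma j})|\le e^{-cX_{\gamma j}(K)},\qquad|\theta|\ge2^{j-1}.
\end{equation}

Put $\vartheta=D_t\theta$. If $|\vartheta|>\eps_2$, the left side vanishes. Otherwise $|D_{t_1}^{-1}\vartheta|\le\eps_1\le|D_t^{-1}\vartheta|$, so $|D_s^{-1}\vartheta|=\eps_1$ for some $s\in[t_1,t]$. Since $\|D_t^{-1}D_s\|\le e^{|\lambda_1|(t-s)}$, we have $2^{j-1}\le e^{|\lambda_1|(t-s)}$. Thus $t-s\ge\gamma j+t_*$ when $j$ is large. By the Markov property, \eqref{sphere} and Lemma \ref{pull},
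$$
P^\vartheta_{t-\gamma j}\ge V_{t-\gamma j-s}P_s^\vartheta\ge c\quad\text{on }K.
$$
This proves \eqref{cramer}.

Fix $\eps>0$, and choose $\delta>0$ with $\P_\mu(0<c_KW_\infty\le\delta)<\eps$. Put
$$
\Omega_j=\{X_{\gamma l}(K)\ge\delta e^{l/4}\text{ for }J\le l\le j\}.
$$
By \eqref{growth}, $e^{-l/4}X_{\gamma l}(K)\to c_KW_\infty$ a.s. For large $J$, therefore, $\P_\mu(\Omega_J\triangle\E^c)<\eps$ and $\P_\mu(\Omega_J\setminus\Omega_\infty)<\eps$. By \eqref{cramer}, Lemma \ref{LP} applies with one such $J$ to every $\widetilde U_t$, $t\ge t_1$. This family is tight, so there is $z_0>0$ such that
$$
\dd\big(\P_\mu(\widetilde U_t\in\cdot\,,\Omega_J),z\big)\le C\eps,\qquad t\ge t_1,\ |z|\le z_0 .
$$

It remains to remove $\eta$. For $t>\gamma J+1$, condition on $\F_{t-1}$ and $\eta$, and use Proposition \ref{shiftZ}:
$$
\big\|\P_\mu(\widetilde U_t\in\cdot\,,\Omega_J)-\P_\mu(U_t\in\cdot\,,\Omega_J)\big\|\le\P_\mu\big(2\wedge C(1+|\eta|)X_{t-1}(K)^{-1/2};\,\Omega_J\big).
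$$
By \eqref{growth}, $X_{t-1}(K)\to\infty$ in probability on $\E^c$. The right side thus has upper limit at most $2\eps$. Hence $\limsup_t\sup_{|z|\le z_0}\dd(\nu_t,z)\le C\eps$. Lemmas \ref{stable} and \ref{upgrade} complete the proof.
\end{pf}

The last ingredient concerns the component that depends on the future. Put
$$
\Gamma_t=e^{\lambda_1t/2}\big(\la\Phi,X_t\ra-\Xi_t^{-1}H_\infty\big).
$$
Let $\pi_t$ be the conditional law of $\Gamma_t$ given $\F_t$, and let $\Sigma_3$ be the covariance matrix of $G_3(\Phi)$.

\begin{lemma}\label{future}
On $\E^c$, $\|\pi_t-\mathcal N(0,W_t\Sigma_3)\|\to0$ in $\P_\mu$-probability.
\end{lemma}
\begin{pf}
We identify the weak limit as in the proof of \cite[Theorem 1.4]{RSZ}. Fix $\theta$ and put $\varphi(x)=\N_x(\theta\cdot\widetilde H)^2$. By \eqref{Ht}, $\varphi\in\LL$ and $\la\varphi,\phi_1\ra_m=\theta\cdot\Sigma_3\theta$. Taylor's formula gives
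$$
\hat\pi_t(\theta)=\exp\big(e^{\lambda_1t}\la-\tfrac12\varphi+\varphi_t,X_t\ra\big),
$$
where $|\varphi_t|\le\varphi$ and $\varphi_t\to0$ pointwise. For $t\ge1$ we have $e^{\lambda_1t}\P_\mu\la|\varphi_t|,X_t\ra\le C_\mu\|\varphi_t\|_2\to0$. As in \eqref{growth}, $e^{\lambda_1t}\la\varphi,X_t\ra\to\la\varphi,\phi_1\ra_mW_\infty$ in probability. Thus $\hat\pi_t(\theta)\to\exp(-\frac12W_\infty\,\theta\cdot\Sigma_3\theta)$ in probability.

By Fubini's theorem, every sequence $t\to\infty$ has a subsequence along which, almost surely, this convergence holds for a.e.\ $\theta$ and $e^{\lambda_1t}X_t(K)\to c_KW_\infty$. Along it, $\pi_t\to\mathcal N(0,W_\infty\Sigma_3)$ weakly. By Proposition \ref{shiftH},
$$
\dd(\pi_t,z)\le C\big(e^{\lambda_1t/2}+|z|\big)\big(e^{\lambda_1t}X_t(K)\big)^{-1/2}.
$$
So on $\E^c$ the convergence holds in total variation, by Lemma \ref{upgrade}. Since $W_t\to W_\infty>0$ there, we may replace $W_\infty$ by $W_t$.
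\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
Functions that agree $m$-a.e.\ have a.s.\ the same integral against $X_t$ for $t>0$. By passing to linear images, we may therefore assume that $g=\Phi$ and that each of $h,f$ has linearly independent components.

We have $\P_\mu(\E^c\mid\F_t)\to1_{\E^c}$ in $L^1$. The vector $U_t$ is $\F_t$-measurable, and its first coordinate is $W_t$. Lemma \ref{future} therefore gives
$$
\big\|\P_\mu(U_t\in du,\ \Gamma_t\in dz,\ \E^c)-\nu_t(du)\,\mathcal N(0,u_1\Sigma_3)(dz)\big\|\to0 .
$$
By Lemma \ref{TVU}, under $\P_\mu(\cdot\mid\E^c)$ the pair $(U_t,\Gamma_t)$ converges in total variation to $(U_\infty,\sqrt{W_\infty}\,G_3(\Phi))$. On $\E^c$ we have $W_t>0$ a.s. Divide all coordinates other than those of $H_t$ by the square root of the first coordinate. This fixed measurable map produces, up to order, the vector in Theorem \ref{main}, and so the convergence follows.

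The law of $H^*$ is absolutely continuous by Lemma \ref{TVU}. The Gaussian vectors are non-degenerate by Lemma \ref{nondeg}. This proves the last assertion.
\end{pf}

\end{document}
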